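# Paired cores at every polarization in dilute, mass-imbalanced binary mixtures in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-density profiles of the trapped, attractive, asymmetric Hubbard chain with a majority of light atoms. For every mass imbalance and $|U|>2(t_\uparrow+t_\downarrow)$, the cloud converges to a fully paired core surrounded by fully polarized wings. This holds at every polarization $0<P<1$ and for every ratio of the trapping potentials. The partially polarized shell found numerically at higher densities carries a vanishing fraction of the atoms. We obtain the profiles and the equation of state explicitly from matching upper and lower energy bounds, without assuming the local density approximation. The results extend to hard-core bosons and to sufficiently low temperatures.

## I. Introduction

Ultracold mixtures in one-dimensional tubes allow one to ask how pairing responds to a mismatch of Fermi points. For equal masses, the answer follows from the Bethe ansatz. Any population imbalance places a partially polarized (PP) phase of the Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) type at the trap center. The wings are either in the paired, equal-density (ED) phase or fully polarized (FP) [1,2]. This structure has been observed experimentally [3].

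Unequal masses destroy integrability, and most of what is known is numerical. Simulations of the homogeneous chain show a shrinking FFLO region [4], phase separation at strong asymmetry [5], and trimer liquids [6]. Dalmonte *et al.* [7] studied the trapped chain, mainly at $t_\downarrow=0.3t_\uparrow$ and $U=-4t_\uparrow$. For a light majority they found the shell sequence ED-PP-FP below a critical polarization, which is about $1/3$ in one of their scans. The paired core was lost at larger polarization, and also under strong confinement of the light atoms. Chung and Bolech [8] later found a narrow PP shell between the ED and FP regions of the continuum $^6$Li-$^{40}$K gas.

Rigorous results cover other regimes. Segregation has been proved at strong coupling when one species is static or very heavy [9], and dilute-gas energies have been derived for repulsive particles of equal mass [10].

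In this work we solve the light-majority problem in the dilute limit, for all $t_\downarrow<t_\uparrow$ and $|U|>2(t_\uparrow+t_\downarrow)$. At the interaction strength $U=-4t_\uparrow$ of Ref. [7], this includes every mass ratio. The paired core extends to all $0<P<1$, survives any fixed ratio of trapping potentials, and borders directly on the FP wings.

The main step is a many-body inequality showing that dimers and excess light atoms neither bind to nor penetrate one another at low energy. Apart from textbook tools, the only external input is the Bethe-ansatz energy of the equal-mass chain.

Section II defines the model and Sec. III states the results. Section IV proves the many-body inequality, and Sec. V derives the energy and the profiles. Section VI discusses the scope of the results.

## II. Mass-imbalanced mixtures in an optical lattice

### A. Model Hamiltonian

On the infinite chain we consider $H=H_0+H_{\rm trap}$, with

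$$
H_0=-\sum_{l,\sigma}t_\sigma\big(c^\dagger_{l\sigma}c_{l+1\sigma}+{\rm h.c.}\big)+U\sum_l n_{l\uparrow}n_{l\downarrow},\qquad
H_{\rm trap}=\sum_{l,\sigma}V_\sigma l^2n_{l\sigma}.
\tag{1}
$$

Here $U<0$ and $0<t_\downarrow<t_\uparrow=1$, so the $\uparrow$ atoms are light. With $N=N_\uparrow+N_\downarrow$, the polarization, trap ratio and effective density are

$$
P=\frac{N_\uparrow-N_\downarrow}{N},\qquad \eta=\frac{V_\uparrow}{V_\downarrow},\qquad \rho=N\sqrt{V_\downarrow}.
$$

We write $\varepsilon=\sqrt\rho$ and use the scaled position $\xi=\varepsilon l/N$, so that $V_\downarrow l^2=\varepsilon^2\xi^2$.

Label the light positions $x_1<x_2<\cdots$ and the heavy positions $y_1<y_2<\cdots$. A wave function is then a function on $\mathbb Z^N$ that vanishes outside this ordered region, and no fermionic signs occur. Hard-core bosons have the same representation, so all results below apply to them as well.

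The letters $C,c$ denote positive constants that never depend on the particle numbers or on $\varepsilon$.

### B. Dimers and the threshold energy

Let $(Kf)(x)=2f(x)-f(x+1)-f(x-1)$, and let $K_\sigma$ be the sum of $K$ over the atoms of species $\sigma$. Define

$$
g=\frac{|U|}{1+t_\downarrow}=2\sinh\kappa_0,\qquad b=2\cosh\kappa_0-2,\qquad \Delta=(1+t_\downarrow)\,b .
$$

The operator $K-g\delta_{x,0}$ has one bound state, $e^{-\kappa_0|x|}$, with energy $-b$. The rest of its spectrum is nonnegative.

A dimer of momentum $p$ has energy $-\sqrt{U^2+4|1+t_\downarrow e^{ip}|^2}$, and its binding energy at rest is $\Delta$. We set

$$
E_D=\sqrt{U^2+4(1+t_\downarrow)^2},\qquad t_D=\frac{2t_\downarrow}{E_D},\qquad \gamma=t_D^{1/3}<1 .
$$

Subtracting the energy of isolated dimers and light atoms at rest gives

$$
\mathcal H=H_0+E_DN_\downarrow+2(N_\uparrow-N_\downarrow)
=K_\uparrow+t_\downarrow K_\downarrow+\Delta N_\downarrow-|U|N_d ,
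\tag{2}
$$

where $N_d$ counts doubly occupied sites.

Let $h_2$ be $\mathcal H$ for one light and one heavy atom. The dimer dispersion equals $-\sqrt{E_D^2-8t_\downarrow(1-\cos p)}$, which is at least $-E_D+t_D(2-2\cos p)$. Hence

$$
h_2\ge t_DK_{\rm pair},
\tag{3}
$$

where $K_{\rm pair}$ is $K$ for rigid translations of the pair.

### C. The equal-mass chain

For $t_\uparrow=t_\downarrow=1$, the Bethe ansatz [11] gives the ground-state energy per site as

$$
e=-\int 2\cos k\,\rho_1(k)\,dk-\int4\,{\rm Re}\sqrt{1-(\lambda-i|U|/4)^2}\,\rho_2(\lambda)\,d\lambda ;
$$

see Eqs. (4)-(6) of Ref. [2]. The nonnegative densities $\rho_1$ and $\rho_2$ integrate to $|n_\uparrow-n_\downarrow|$ and $\min(n_\uparrow,n_\downarrow)$. The real part is at most $\sqrt{1+U^2/16}$, so

$$
e\ge-2(n_\uparrow+n_\downarrow)-\big(\sqrt{U^2+16}-4\big)\,n_\downarrow .
$$

Apply this at $U=-2g$ to a periodic array of copies of any finitely supported state. It gives, for all particle numbers,

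$$
\mathcal H_s:=K_\uparrow+K_\downarrow+2bN_\downarrow-2gN_d\ \ge0 .
\tag{4}
$$

## III. Shell structure of the dilute gas

### A. Density profiles in a harmonic trap

For $0<\xi_c<\xi_0$, define $k(\xi)\ge0$ and two densities by

$$
k(\xi)^2=\eta\,(\xi_0^2-\xi^2)_++\Big(\frac{1+\eta}{\gamma}-\eta\Big)(\xi_c^2-\xi^2)_+ ,
\tag{5}
$$

$$
\nu_D(\xi)=\frac{k(\xi)}{\pi\gamma}\,\mathbf 1_{|\xi|<\xi_c},\qquad
\nu_L(\xi)=\frac{k(\xi)}{\pi}\,\mathbf 1_{|\xi|>\xi_c}.
\tag{6}
$$

The core radius $\xi_c$ and the cloud radius $\xi_0$ are fixed by

$$
\int\nu_D\,d\xi=\frac{1-P}{2},\qquad \int\nu_L\,d\xi=P .
\tag{7}
$$

These equations have a unique solution for each $0<P<1$. Indeed, both integrals scale as $\xi_0^2$ at fixed $\xi_c/\xi_0$, and their ratio increases from $0$ to $\infty$ as $\xi_c/\xi_0$ goes from $0$ to $1$.

**Theorem 1.** *Fix $0<t_\downarrow<t_\uparrow=1$, $U<-2(t_\uparrow+t_\downarrow)$ and $\eta>0$. Let $N\to\infty$ and $\rho\to0$ at arbitrary relative rates, with the polarization tending to $P\in(0,1)$. Then the ground-state energy of $\mathcal H+H_{\rm trap}$ is $N\rho\,[\mathcal E+o(1)]$, where*

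$$
\mathcal E=\int\Big[\frac{k^3}{3\pi}+\xi^2\big((1+\eta)\nu_D+\eta\nu_L\big)\Big]d\xi .
\tag{8}
$$

*For every interval $I$, the ground-state densities satisfy*

$$
\frac1N\sum_{\varepsilon l/N\in I}\langle n_{l\downarrow}\rangle\to\int_I\nu_D\,d\xi,\qquad
\frac1N\sum_{\varepsilon l/N\in I}\langle n_{l\uparrow}-n_{l\downarrow}\rangle\to\int_I\nu_L\,d\xi .
\tag{9}
$$

*Equation (9) also holds in the canonical Gibbs state if $k_BT=o(\rho/|\ln\rho|)$.*

Since $\nu_D$ and $\nu_L$ do not overlap, the limiting shell structure is ED-FP.

### B. Equation of state

**Theorem 2.** *For the same $t_\downarrow$ and $U$, let $n=n_\uparrow+n_\downarrow\to0$ at fixed $P\in(0,1)$. The ground-state energy per site of $H_0$ in the thermodynamic limit is*

$$
e=-E_Dn_\downarrow-2(n_\uparrow-n_\downarrow)+\frac{\pi^2}{3}\big[\gamma n_\downarrow+(n_\uparrow-n_\downarrow)\big]^3+o(n^3).
\tag{10}
$$

The cubic term is the energy of separate dimer and light-atom domains at equal pressure.

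### C. Relation to experimental parameters

By Eq. (6), the total density drops by a factor $2/\gamma$ at the edge of the core. This factor is independent of $P$ and $\eta$. For $t_\downarrow=0.3t_\uparrow$ and $U=-4t_\uparrow$, the values proposed for $^6$Li-$^{40}$K in Ref. [7], one has $g\approx3.08$ and $\gamma\approx0.50$. The density step is therefore close to four.

## IV. Stability of the dimer-atom mixture

### A. Overview

Let $X$ be the sum, over all atoms, of the inverse squared distance to the nearest other atom of the same species. An atom that is alone in its species contributes zero.

**Proposition 1.** *If $g>2$ and $0<t_\downarrow<1$, then $\mathcal H\ge cX$ for all $N_\uparrow,N_\downarrow$.*

The starting point is the exact decomposition

$$
\mathcal H=t_\downarrow\mathcal H_s+(1-t_\downarrow)F,\qquad F=K_\uparrow+bN_\downarrow-gN_d .
\tag{11}
$$

The operator $F$ is a Falicov-Kimball Hamiltonian, in which the heavy atoms are static. Lemmas 1 and 2 show that $F$ penalizes close encounters. Lemma 3 converts this short-range penalty into an inverse-square one. Throughout, $d_j$ is the distance from $y_j$ to the nearest other heavy atom.

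### B. Binding energy for static heavy atoms

**Lemma 1.** *If $g>2$, then $F\ge c\sum_je^{-2\kappa_0d_j}$.*

The proof refines the eigenvalue monotonicity argument of Hundertmark, Lieb and Thomas, and its lattice version by Hundertmark and Simon [12]. The added ingredient is a pair of explicit decay rates.

*Proof.* Fix $y_1<\dots<y_n$. Write the negative eigenvalues of $K-g\sum_j\delta_{x,y_j}$ as $2-2\cosh\kappa_m$, with $\kappa_1\ge\kappa_2\ge\cdots$. If there are fewer than $n$, set the remaining $\kappa_m$ to zero. Filling these levels gives

$$
F\ge2\sum_{m=1}^n(\cosh\kappa_0-\cosh\kappa_m).
\tag{12}
$$

Let $\lambda_1(\kappa)\ge\dots\ge\lambda_n(\kappa)$ be the eigenvalues of the matrix $L_{ij}=e^{-\kappa|y_i-y_j|}$. It is a principal submatrix of the Toeplitz matrix with symbol $\sinh\kappa/(\cosh\kappa-\cos\theta)$, so

$$
\tanh(\kappa/2)\le\lambda_m\le\coth(\kappa/2).
\tag{13}
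$$

The Birman-Schwinger principle gives

$$
\lambda_m(\kappa)\le\frac{\sinh\kappa}{\sinh\kappa_0}\quad(\kappa\ge\kappa_m),\qquad
\lambda_m(\kappa_m)=\frac{\sinh\kappa_m}{\sinh\kappa_0}.
\tag{14}
$$

By continuity this includes the case $\kappa_m=0$.

Put $S_m=\sum_{i\le m}(\lambda_i-1)$. Since ${\rm Tr}\,L=n$, we have $S_m\ge0$ and $S_0=S_n=0$. Let $Q$ be a real projector onto eigenvectors of the $m$ largest eigenvalues. The function $S_m$ is locally Lipschitz, and almost everywhere

$$
-S_m'=\sum_{i,j}Q_{ij}L_{ij}|y_i-y_j| .
$$

The projector $Q$ maximizes ${\rm Tr}\,QL$ at fixed rank. Conjugating it by a diagonal unitary therefore shows that

$$
\sum_{i,j}Q_{ij}L_{ij}\big[1-\cos(\theta_i-\theta_j)\big]\ge0\quad\text{for all real }\theta_1,\dots,\theta_n .
\tag{15}
$$

*First decay rate.* For an integer $r$,

$$
|r|=\int_{-\pi}^{\pi}\frac{1-\cos r\theta}{4\pi\sin^2(\theta/2)}\,d\theta .
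$$

Use Eq. (15) with $\theta_i=\theta y_i$, together with $\sin^2(\theta/2)\le1$. This gives

$$
-S_m'\ge\tfrac12\sum_{i\ne j}Q_{ij}L_{ij}=\tfrac12S_m .
\tag{16}
$$

*Second decay rate.* Take $\theta_i=0$ for $i\le a$ and $\theta_i=\pi$ for $i>a$. Equation (15) then says that the sum of $Q_{ij}L_{ij}$ over pairs separated by this cut is nonnegative. Since $y_{a+1}-y_a\ge1$ for each $a$,

$$
-S_m'\ge{\rm Tr}\,QM,\qquad M_{ij}=|i-j|L_{ij}.
$$

Let $B$ be the strictly lower triangular part of $L$. For $i>j$ one has $(B^2)_{ij}=(i-j-1)L_{ij}$. Consequently

$$
M=B+B^{\sf T}+\tfrac12(B+B^{\sf T})^2+\tfrac12(B-B^{\sf T})^2\le\tfrac12(L^2-1),
$$

because the square of a real antisymmetric matrix is nonpositive.

If $\kappa_{m+1}\le\kappa\le\kappa_0$, then $\lambda_i\le1$ for $i>m$, by Eq. (14). Using ${\rm Tr}\,M=0$ and Eq. (13), we find in this range

$$
-S_m'\ge\tfrac12\sum_{i>m}(1-\lambda_i^2)\ge\frac{1+\tanh(\kappa/2)}2\,S_m=\frac{e^\kappa}{1+e^\kappa}\,S_m .
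\tag{17}
$$

*Summation over levels.* Define

$$
\omega(\kappa)=\frac{1+e^\kappa}{1+e^{\kappa_0}}\quad(\kappa\le\kappa_0),\qquad
\omega(\kappa)=e^{(\kappa-\kappa_0)/2}\quad(\kappa\ge\kappa_0).
$$

By Eqs. (16) and (17), $\omega S_m$ is nonincreasing on $[\kappa_{m+1},\infty)$. Since $\lambda_m-1=S_m-S_{m-1}$, Eq. (14) yields

$$
\sum_{m=1}^n\omega(\kappa_m)\Big(\frac{\sinh\kappa_m}{\sinh\kappa_0}-1\Big)
=\sum_{m=1}^{n-1}\big[(\omega S_m)(\kappa_m)-(\omega S_m)(\kappa_{m+1})\big]\le0 .
\tag{18}
$$

Next write

$$
\cosh\kappa-\cosh\kappa_0=f(\kappa)\,\omega(\kappa)(\sinh\kappa-\sinh\kappa_0),\qquad
f(\kappa)=\frac{\tanh[(\kappa+\kappa_0)/2]}{\omega(\kappa)} .
$$

On $[0,\kappa_0]$ the function $\ln f$ is concave. Its endpoint values follow from $f(0)=(e^{\kappa_0}-1)/2$ and $f(\kappa_0)=\tanh\kappa_0$, and $f(0)>f(\kappa_0)$ is equivalent to $g>2$. For $\kappa\ge\kappa_0$,

$$
(\ln f)'=\frac1{\sinh(\kappa+\kappa_0)}-\frac12\le\frac1{2\sqrt2}-\frac12<0 .
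$$

All $\kappa_m$ lie in the bounded range $2\cosh\kappa-2\le g$. On that range these two facts imply

$$
[f(\kappa_0)-f(\kappa)]\,\omega(\kappa)(\sinh\kappa-\sinh\kappa_0)\ge c(\kappa-\kappa_0)^2 .
$$

Summing over $m$ and using Eqs. (12) and (18) gives $F\ge c\sum_m(\kappa_m-\kappa_0)^2$.

Finally, $|\lambda_m(\kappa_0)-1|\le C|\kappa_m-\kappa_0|$. For $\kappa_m<\kappa_0/2$ this follows from Eq. (13). Otherwise it follows from Eq. (14) and $\|L'(\kappa)\|\le2\sum_{r\ge1}re^{-\kappa r}$. Hence

$$
F\ge c\,{\rm Tr}\,[L(\kappa_0)-1]^2\ge c\sum_je^{-2\kappa_0d_j}.\qquad\square
$$

### C. Close encounters

Call a heavy atom *crowded* if at least two other atoms lie within distance $R$ of it. Let $N_R$ count the crowded atoms.

**Lemma 2.** *Let $g>2$. For every $R\ge1$ and $\delta>0$, one has $N_R\le C_{R,\delta}F+\delta X$.*

*Proof.* Fix the heavy positions. The intervals $I_j=\{x:|x-y_j|<d_j/2\}$ are disjoint. Write $K$ as a sum of squared differences and discard every bond that is not inside one of them.

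On $I_j$ this leaves a Neumann operator $A_j$ with one central well. If the half-length of $I_j$ is $\ell$, its normalized ground state $\phi$ is proportional to $\cosh[\kappa(\ell+\frac12-|x-y_j|)]$, where

$$
2\sinh\kappa\,\tanh[\kappa(\ell+\tfrac12)]=g.
$$

Its energy $e_j=2-2\cosh\kappa$ therefore obeys $-b-Ce^{-\kappa_0d_j}\le e_j\le-b$. For a single heavy atom, $I_j=\mathbb Z$ and $e_j=-b$.

If $u\perp\phi$, then $g\phi(y_j)u(y_j)=\langle\nabla\phi,\nabla u\rangle$. Also $\|\nabla\phi\|^2=g\phi(y_j)^2-|e_j|$ and $\phi(y_j)^2\le1$. The Cauchy-Schwarz inequality gives

$$
g|u(y_j)|^2\le(1-b/g)\|\nabla u\|^2 .
$$

Thus $\langle u,A_ju\rangle$ controls both $\|\nabla u\|^2$ and $|u(y_j)|^2$. For $d_j>2R$ it is therefore at least $c_R\sum_{|x-y_j|\le R}|u(x)|^2$.

It follows that $A_j\ge e_j|\phi\rangle\langle\phi|+c_R\Pi_j$ in this case. Here $\Pi_j$ projects onto the functions supported in $|x-y_j|\le R$ and orthogonal to $\phi$, which omits exactly one orbital of that window. Let $n_j$ count the light atoms in the window. The Pauli principle gives

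$$
F\ge-C\sum_je^{-\kappa_0d_j}+c_R\sum_{j:\,d_j>2R}(n_j-1)_+ .
$$

A crowded atom has either $d_j\le2R$ or $n_j\ge2$. Hence $N_R\le C_R(F+\sum_je^{-\kappa_0d_j})$. The claim follows from $e^{-\kappa_0d}\le C_{\delta'}e^{-2\kappa_0d}+\delta'd^{-2}$, with $\delta'$ small, and Lemma 1. $\square$

### D. Mobile heavy atoms

We use a lattice form of the IMS localization formula [13]. Let $\theta_\alpha\in[0,\pi/2]$ be finitely many functions of the configuration $z$. For each set $\beta$ of indices, put

$$
\psi_\beta=\psi\prod_{\alpha\in\beta}\sin\theta_\alpha\prod_{\alpha\notin\beta}\cos\theta_\alpha .
$$

Then $\sum_\beta|\psi_\beta|^2=|\psi|^2$, and

$$
\langle\psi,(\mathcal H+W)\psi\rangle\ge\sum_\beta\langle\psi_\beta,\mathcal H\psi_\beta\rangle,\qquad
W(z)=\frac12\sum_{z'\sim z}\sum_\alpha[\theta_\alpha(z')-\theta_\alpha(z)]^2 .
\tag{19}
$$

Here $z'\sim z$ means that the configurations differ by one hop. To verify Eq. (19), note that summing over $\beta$ multiplies each hopping element by $\prod_\alpha\cos[\theta_\alpha(z')-\theta_\alpha(z)]$, and use $1-\prod\cos a_\alpha\le\frac12\sum a_\alpha^2$.

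**Lemma 3.** *Let $0<t_\downarrow\le1$. For a sufficiently large fixed $R$, one has $\mathcal H+C_RN_R\ge cX$.*

*Proof.* Let $r_{ij}=|x_i-y_j|$. Let $m_{ij}$ be the distance from $y_j$ to the nearest atom outside the pair $(i,j)$. Choose

$$
\theta_{ij}=\Theta\big((1+r_{ij})/m_{ij}\big),
$$

where $\Theta$ is Lipschitz, equals $\pi/2$ on $[0,\frac18]$, and vanishes on $[\frac14,\infty]$. Call the pairs in $\beta$ *bonded*. A bonded pair has $m_{ij}>4r_{ij}$ on the support of $\psi_\beta$, so bonded pairs share no atom.

A hop changes $r_{ij}$ and $m_{ij}$ by at most one, and at most twelve hops change either of them. If $\theta_{ij}$ changes, then

$$
(m_{ij}-1)/8-2<r_{ij}<(m_{ij}+1)/4 .
$$

For $m_{ij}\le R$ this makes $j$ crowded. For large $R$ we therefore have

$$
W\le C_RN_R+\sum_{i,j}w_{ij},\qquad
w_{ij}=\frac{C}{m_{ij}^2}\,\mathbf 1\Big(m_{ij}>R,\ \frac{m_{ij}}9\le r_{ij}\le\frac{m_{ij}}3\Big),
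$$

with $C$ independent of $R$. We absorb the negative terms in each $\psi_\beta$ as follows.

(i) A doubly occupied site whose pair is not bonded has $m_{ij}<8$. The total attraction of such sites is at most $|U|N_R$.

(ii) If $w_{ij}\ne0$, then $x_i$ is the unique atom nearest to $y_j$. If this pair is not bonded, then $j$ is unbonded. Its term $\Delta$ in Eq. (2) exceeds $w_{ij}\le C/R^2$ for large $R$.

(iii) For a bonded pair, let $\Pi$ project onto $e^{-\kappa_0|x_i-y_j|}$ in the variable $x_i$. We have

$$
h_2=(K_{x_i}+b-g\delta_{x_i,y_j})+t_\downarrow(K_{y_j}+b-g\delta_{x_i,y_j})\ge b(1-\Pi).
$$

Since $m_{ij}$ does not depend on $x_i$, for large $R$

$$
w_{ij}\le2\Pi w_{ij}\Pi+2(1-\Pi)w_{ij}(1-\Pi)\le Ce^{-2\kappa_0R/9}m_{ij}^{-2}+\tfrac12h_2 .
\tag{20}
$$

By Eq. (3), there remains a kinetic term $\frac12t_DK_{\rm pair}$ for each bonded pair, and $t_\sigma K$ for each unbonded atom. The discrete Hardy inequality states that $\langle u,Ku\rangle\ge\frac14\sum_{x\notin Z}|u(x)|^2/{\rm dist}(x,Z)^2$ if $u$ vanishes on a set $Z$.

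The function $\psi_\beta$ vanishes when two atoms of the same species coincide. Hence the kinetic term of an unbonded atom controls its contribution to $X$.

It also vanishes when a bonded pair is translated to a point with $m_{ij}=0$. Hence the kinetic term of that pair is at least $\frac18t_D\langle m_{ij}^{-2}\rangle$. For large $R$, half of this absorbs the first term on the right of Eq. (20). The other half controls the contribution of the pair to $X$, since both of its atoms are at least $3m_{ij}/4$ from all others. Summing over $\beta$ proves the lemma. $\square$

*Proof of Proposition 1.* Lemmas 2 and 3, with $\delta$ small, give $\mathcal H+CF\ge cX$. Equations (4) and (11) give $F\le\mathcal H/(1-t_\downarrow)$. $\square$

At $t_\downarrow=1$ the same lemmas give $\mathcal H_s+CF\ge0$, with $C$ depending only on $g$. For $t_\downarrow<1/(C+1)$, Eq. (11) then yields $\mathcal H\ge cF$ without Eq. (4). In that range the results are independent of the Bethe ansatz.

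## V. Energy and density profiles

### A. Impenetrable particles of unequal masses

The next estimate uses the cotangent identity behind the Sutherland model and its multispecies extension [14]. We combine it with the vector-field method familiar from many-particle Hardy inequalities [15].

**Lemma 4.** *Let $\gamma_a>0$ and $G=\sum_a\gamma_a$. If $f$ vanishes on the boundary of $\{0<q_1<\dots<q_n<\ell\}$, then*

$$
\sum_a\gamma_a^3\|\partial_af\|^2\ge\Lambda\|f\|^2,\qquad
\Lambda=\frac{\pi^2}{3\ell^2}\Big(G^3-\sum_a\gamma_a^3\Big).
\tag{21}
$$

*Proof.* By scaling and approximation, take $\ell=\pi$ and $f$ smooth with compact support. Put $\tau_{ab}=\cot(q_a-q_b)$ and $u_a=\sum_{b\ne a}\gamma_b\tau_{ab}$. Integration by parts gives

$$
0\le\sum_a\gamma_a\|(\gamma_a\partial_a-u_a)f\|^2
=\sum_a\gamma_a^3\|\partial_af\|^2+\Big\langle f,\sum_a\big(\gamma_a^2\,\partial_au_a+\gamma_au_a^2\big)f\Big\rangle .
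$$

Since $\partial_a\tau_{ab}=-1-\tau_{ab}^2$, the terms in $\tau_{ab}^2$ cancel. For distinct indices, $\tau_{ab}\tau_{ac}+\tau_{ba}\tau_{bc}+\tau_{ca}\tau_{cb}=-1$. The function multiplying $f$ in the last term is therefore the constant

$$
-\sum_{a\ne b}\gamma_a^2\gamma_b-\frac13\sum_{a,b,c\ {\rm distinct}}\gamma_a\gamma_b\gamma_c
=-\frac13\Big(G^3-\sum_a\gamma_a^3\Big).\qquad\square
$$

### B. Lower bound on the energy

**Proposition 2.** *Let $g>2$ and $0<t_\downarrow<1$. Let $v_\uparrow,v_\downarrow$ be continuous functions tending to $+\infty$ at infinity, and set $k_v^2=\max\{0,-v_\uparrow,-(v_\uparrow+v_\downarrow)/\gamma\}$. As $N\to\infty$ and $\varepsilon\to0$,*

$$
\mathcal H+\varepsilon^2\sum_{l,\sigma}v_\sigma(\varepsilon l/N)\,n_{l\sigma}\ \ge\ -N\varepsilon^2\Big[\frac2{3\pi}\int k_v^3\,d\xi+o(1)\Big].
\tag{22}
$$

*Proof.* Truncating $v_\sigma$ at a large positive value lowers the left side and leaves $k_v$ unchanged. We may thus assume that the $v_\sigma$ are bounded and uniformly continuous. It then suffices to consider normalized states with $\langle\mathcal H\rangle\le CN\varepsilon^2$. By Proposition 1 they satisfy

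$$
\langle X\rangle\le CN\varepsilon^2 .
\tag{23}
$$

*Step 1: division into blocks.* Order all atoms irrespective of species, and let $s_\alpha\ge0$ be the consecutive gaps. Choose integers $2\le R_1<R_2$. In Eq. (19), let $\theta_\alpha$ rise linearly in $\ln s_\alpha$ from $0$ at $R_1$ to $\pi/2$ at $R_2$, and be constant outside this range. Each gap is changed by at most eight hops, so

$$
W\le\frac{C}{\ln^2(R_2/R_1)}\sum_{s_\alpha\ge R_1}s_\alpha^{-2}.
\tag{24}
$$

The gaps in $\beta$ divide the atoms into blocks. Gaps between blocks exceed $R_1$, and gaps inside blocks are below $R_2$. We split $\psi_\beta$ further according to which atoms belong to which block. No hop connects these pieces.

In each piece, $\langle\mathcal H\rangle$ is a sum of block energies, all nonnegative by Proposition 1. A block consisting of a single heavy atom costs at least $\Delta$.

*Step 2: the localization error.* Let $R$ be an even integer of order $\varepsilon^{-1/2}$. Let $N_{\rm iso}$ count the heavy atoms with no other atom at distance less than $R$. Step 1 with $(R_1,R_2)=(R/2,R)$ makes each of them a separate block. Hence

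$$
\Delta\langle N_{\rm iso}\rangle\le\langle\mathcal H\rangle+CN/R^2\le CN\varepsilon .
$$

A gap $s\ge R$ falls under at least one of three cases.

(i) An atom at one of its ends is an isolated heavy atom. We use $s^{-2}\le R^{-2}$.

(ii) An atom at one of its ends is heavy and has another heavy atom at distance less than $R$. Its term in $X$ exceeds $s^{-2}$.

(iii) On each side there is a light atom at distance less than $R$ from that end of the gap. The last light atom on the left then contributes at least $(3s)^{-2}$ to $X$.

Each atom is used for at most two gaps. Therefore

$$
\sum_{s_\alpha\ge R}s_\alpha^{-2}\le CX+2N_{\rm iso}/R^2,
$$

and the right side has expectation $O(N\varepsilon^2)$. Now apply Step 1 afresh to the original state, with $R_1=R$ and $R_2=\lceil\varepsilon^{-3/4}\rceil$. Equation (24) gives $\langle W\rangle=O(N\varepsilon^2/\ln^2\varepsilon)$, which is negligible.

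*Step 3: reduction to dimers and light atoms.* Keep only the blocks that consist of one light atom, or of one light and one heavy atom.

The expected number of single heavy blocks is $O(N\varepsilon^2)$. Every other discarded block is a pair of the same species or has at least three atoms. Any three consecutive atoms of a block include two of the same species less than $2R_2$ apart. These blocks thus contain at most $CR_2^2X$ atoms, which has expectation $O(N\varepsilon^{1/2})$ by Eq. (23). The discarded blocks therefore contribute at least $-o(N\varepsilon^2)$ to the left side of Eq. (22).

Let $q_1<q_2<\cdots$ be the positions of the retained blocks, using the heavy coordinate for a pair. Assign $\gamma_a=1$ to a light atom and $\gamma_a=\gamma$ to a pair. In each piece, let $\varphi(q)$ be the norm of the wave function over the relative coordinates of the pairs and the coordinates of the discarded atoms.

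By Eq. (3) and the triangle inequality, the retained block energies sum to at least $\sum_a\gamma_a^3\langle\varphi,K_a\varphi\rangle$. Evaluating the potential of a pair at $q_a$ changes it by $o(\varepsilon^2)$, because $\varepsilon R_2/N\to0$. It remains to bound

$$
\sum_a\big[\gamma_a^3K_a-\varepsilon^2\gamma_a\,k_v(\varepsilon q_a/N)^2\big]
\tag{25}
$$

on functions supported where $q_{a+1}-q_a\ge2$.

*Step 4: localization into boxes.* Fix a large $J$. Choose one-particle functions $\chi_p$ with $\sum_p\chi_p^2=1$, spaced by $J/\varepsilon$ and with gradients at most $C\varepsilon/\sqrt J$. Each is supported on at most $\ell-2$ consecutive sites, where $\ell=(J+2\sqrt J)/\varepsilon$. Localizing every $q_a$ with these functions costs at most $CN\varepsilon^2/J$, again by the IMS formula.

Consider a box with $n$ objects, and fix the coordinates of all other objects. Let $\varphi$ be normalized, with kinetic energy $E$. Its multilinear interpolation $f$ satisfies the boundary conditions of Lemma 4. The interpolating hat functions have Gram matrix $1-K/6$, and their derivatives have Gram matrix $K$. Hence

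$$
\|\partial_af\|^2\le\langle\varphi,K_a\varphi\rangle,\qquad
\|f\|^2=\Big\langle\varphi,\prod_a(1-K_a/6)\,\varphi\Big\rangle\ge1-\frac{E}{6t_D}.
$$

Lemma 4 now gives $E\ge\Lambda-\Lambda^2/(6t_D)$. Independently, comparison with free fermions of hopping $t_D$ gives $E\ge cn^3/\ell^2$.

The second bound makes the contribution of the box to Eq. (25) nonnegative when $n$ exceeds some $n_0(J)$. For $n\le n_0(J)$, the first gives $E\ge\Lambda-O(\varepsilon^4)$. Let $k_p$ be the maximum of $k_v$ on box $p$. Minimizing over $G$,

$$
\frac{\pi^2G^3}{3\ell^2}-\varepsilon^2k_p^2G\ge-\frac2{3\pi}\,\varepsilon^3k_p^3\,\ell .
$$

The terms $\sum_a\gamma_a^3$ in $\Lambda$ cost at most $CN\varepsilon^2/J^2$ in total. Only $O(N/J)$ boxes have $k_p\ne0$, and all others contribute nonnegatively. Finally,

$$
\frac{\varepsilon\ell}{N}\sum_pk_p^3\to\Big(1+\frac2{\sqrt J}\Big)\int k_v^3\,d\xi .
$$

Letting $J\to\infty$ after the other limits proves Eq. (22). $\square$

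### C. Upper bound on the energy

We first place a fixed number $J$ of dimers in a box of length $J/(\varepsilon\nu)$. Let $\Phi$ be smooth and compactly supported in $\{0<q_1<\dots<q_J<J/\nu\}$. With the centers of mass $Z_j=(t_\downarrow x_j+y_j)/(1+t_\downarrow)$, take

$$
\psi=\Phi(\varepsilon Z_1,\dots,\varepsilon Z_J)\prod_je^{-\kappa_0|x_j-y_j|}\,\mathbf 1\big(|x_j-y_j|\le\varepsilon^{-1/2}\big).
$$

For small $\varepsilon$ the dimers touch neither one another nor the walls. The cutoff causes an exponentially small error.

The product $\Psi_0$ of the exponentials is annihilated by each $h_2$. The energy is therefore the sum of $t_\sigma\Psi_0(z)\Psi_0(z')|\Phi(z)-\Phi(z')|^2$ over unordered pairs $z\sim z'$. Expanding the differences and passing to Riemann integrals gives

$$
\frac{\langle\psi,\mathcal H\psi\rangle}{\varepsilon^2\|\psi\|^2}\to
\frac{t_\downarrow^2+t_\downarrow}{(1+t_\downarrow)^2\cosh\kappa_0}\,\frac{\|\nabla\Phi\|^2}{\|\Phi\|^2}
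=t_D\frac{\|\nabla\Phi\|^2}{\|\Phi\|^2}.
$$

Here $1/\cosh\kappa_0$ is the overlap of the normalized bound state with its translate by one site.

The infimum of $\|\nabla\Phi\|^2/\|\Phi\|^2$ is the free-fermion value $(\pi\nu/J)^2\sum_{m\le J}m^2$. The energy per dimer can thus be brought to $\varepsilon^2t_D(\pi^2/3)\nu^2[1+O(1/J)]$. A box of light atoms gives the same expression with $1$ in place of $t_D$.

Now approximate $\nu_D$ and $\nu_L$ by step functions with disjoint supports and slightly larger integrals. Fill the steps with such boxes until the required particle numbers are reached. At most one box of each type is partly filled, at a cost $O(\varepsilon^2)$ for fixed $J$.

Take $N\to\infty$ and $\varepsilon\to0$, then $J\to\infty$, and finally refine the steps. This gives

$$
\limsup\frac{\inf{\rm spec}(\mathcal H+H_{\rm trap})}{N\varepsilon^2}\le
\int\Big[\frac{\pi^2}3\big(t_D\nu_D^3+\nu_L^3\big)+\xi^2\big((1+\eta)\nu_D+\eta\nu_L\big)\Big]d\xi=\mathcal E .
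\tag{26}
$$

### D. Density profiles at zero temperature

Define the chemical potentials

$$
\mu_L=\eta\xi_0^2,\qquad \mu_D=\gamma\eta\xi_0^2+(1+\eta-\gamma\eta)\xi_c^2 .
$$

Take $v_\uparrow=\eta\xi^2-\mu_L$ and $v_\downarrow=\xi^2-\mu_D+\mu_L$. Since $(1+\eta)/\gamma>\eta$ for every $\eta>0$, the function $k_v$ is exactly the $k$ of Eq. (5). Direct substitution gives

$$
\mathcal E-\mu_D\frac{1-P}2-\mu_LP=-\frac2{3\pi}\int k^3\,d\xi .
$$

Proposition 2 therefore matches Eq. (26), which proves the energy statement of Theorem 1.

Now consider any states, pure or mixed, with $\langle\mathcal H+H_{\rm trap}\rangle=N\varepsilon^2[\mathcal E+o(1)]$. For continuous, compactly supported $f_\sigma$, put

$$
Y=\frac1N\sum_{l,\sigma}f_\sigma(\varepsilon l/N)\langle n_{l\sigma}\rangle .
$$

Apply Proposition 2 to $v_\sigma+\lambda f_\sigma$ and subtract the unperturbed energy. For either sign of $\lambda$,

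$$
\liminf(\lambda Y)\ge\frac2{3\pi}\int\big(k^3-k_{v+\lambda f}^3\big)d\xi
=\lambda\int\big[(f_\uparrow+f_\downarrow)\nu_D+f_\uparrow\nu_L\big]d\xi+o(\lambda).
$$

The expansion follows by dominated convergence, because the dimer and atom branches of $k_v^2$ coincide only at $\pm\xi_c$.

Letting $\lambda\to0^\pm$ shows that $Y$ converges to the last integral. The scaled heavy and light densities thus converge to $\nu_D$ and $\nu_D+\nu_L$. These limits are absolutely continuous and carry the full mass, by Eq. (7). Equation (9) follows for every interval.

### E. Density profiles at finite temperatures

Let $E_T$ and $S$ be the thermal expectation of $\mathcal H+H_{\rm trap}$ and the entropy, and let $E_0$ be the ground-state energy. The Gibbs variational principle gives $E_T-k_BTS\le E_0$. Applied to $H_{\rm trap}/\varepsilon^2$, it also gives

$$
S\le\varepsilon^{-2}\langle H_{\rm trap}\rangle+\ln{\rm Tr}\,e^{-H_{\rm trap}/\varepsilon^2}\le\varepsilon^{-2}E_T+N\ln(C/\varepsilon).
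$$

We used $\mathcal H\ge0$ and bounded the trace by $(CN/\varepsilon)^N/(N_\uparrow!\,N_\downarrow!)$.

For $k_BT=o(\varepsilon^2/|\ln\varepsilon|)$ we obtain $E_T=E_0+o(N\varepsilon^2)$. The argument of Sec. V D then applies, and the proof of Theorem 1 is complete. $\square$

### F. The homogeneous gas

Set $\varepsilon=n$, so that an open chain with $N$ atoms occupies $0\le\xi\le1$. Put $A=\gamma(1-P)/2+P$.

For the lower bound, choose $v_\uparrow=-\pi^2A^2$ and $v_\uparrow+v_\downarrow=-\gamma\pi^2A^2$ on $[0,1]$, and let both potentials rise arbitrarily steeply outside. Proposition 2 gives

$$
\frac{\langle\mathcal H\rangle}{Nn^2}\ge\pi^2A^3-\frac23\pi^2A^3-o(1)=\frac{\pi^2}3A^3-o(1).
$$

For the upper bound, use Sec. V C with two domains. The dimers have scaled density $A/\gamma$ on a length $\gamma(1-P)/(2A)$, and the light atoms have scaled density $A$ on the remaining length $P/A$. This gives the same value.

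Both bounds hold along every sequence with $N\to\infty$ and $n\to0$. In particular they hold when the thermodynamic limit is taken first, which proves Theorem 2. $\square$

## VI. Discussion and Summary

We have obtained the dilute limit of the attractive asymmetric Hubbard chain with a light majority, for every mass imbalance and $|U|>2(t_\uparrow+t_\downarrow)$. The paired core that Ref. [7] found numerically in a window of small polarizations persists, in this limit, for all $0<P<1$ and all trap ratios. This is consistent with the observation made there that the window widens as the density decreases.

The mechanism has two parts. First, by Eq. (11), any mass imbalance adds a positive Falicov-Kimball term, which makes dimers and light atoms impenetrable at low energy. Second, impenetrable objects of different masses favor segregation, a tendency known from repulsive mixtures [9,16]. Dimers are heavier than light atoms and feel the sum of both trapping potentials, so they always take the center.

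The results have three limitations.

First, they are asymptotic. We show that the fraction of excess atoms in the core tends to zero, but not that it vanishes exactly at a fixed $\rho>0$. The estimates are not uniform as $t_\downarrow\to t_\uparrow$, and they are compatible with FFLO shells at finite density [7,8].

Second, we do not claim that the condition $g>2$ is sharp. Some condition is needed, however. For static heavy atoms and $g<2/\sqrt3$, a trimer and a free light atom have lower energy than two dimers [17]. By continuity, Proposition 1 fails there for small $t_\downarrow$.

Third, we have not treated a heavy majority. Lemma 4 holds for arbitrary masses, so the main ingredient missing for trimer liquids is an analogue of Proposition 1.

## References

[1] G. Orso, Phys. Rev. Lett. **98**, 070402 (2007); H. Hu, X.-J. Liu, and P. D. Drummond, *ibid.* **98**, 070403 (2007).

[2] F. Heidrich-Meisner, G. Orso, and A. E. Feiguin, Phys. Rev. A **81**, 053602 (2010), arXiv:1001.4720.

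[3] Y.-A. Liao *et al.*, Nature **467**, 567 (2010).

[4] B. Wang, H.-D. Chen, and S. Das Sarma, Phys. Rev. A **79**, 051604(R) (2009).

[5] G. G. Batrouni, M. J. Wolak, F. Hébert, and V. G. Rousseau, EPL **86**, 47006 (2009); W.-L. Lu, Z.-G. Wang, S.-J. Gu, and H.-Q. Lin, arXiv:0902.1021.

[6] G. Orso, E. Burovski, and T. Jolicoeur, Phys. Rev. Lett. **104**, 065301 (2010).

[7] M. Dalmonte, K. Dieckmann, T. Roscilde, C. Hartl, A. E. Feiguin, U. Schollwöck, and F. Heidrich-Meisner, Phys. Rev. A **85**, 063608 (2012), arXiv:1203.5999.

[8] S. S. Chung and C. J. Bolech, arXiv:1612.03149.

[9] J. K. Freericks, E. H. Lieb, and D. Ueltschi, arXiv:math-ph/0107003; D. Ueltschi, arXiv:math-ph/0311049.

[10] J. Agerskov, R. Reuvers, and J. P. Solovej, arXiv:2203.17183 and arXiv:2509.00536.

[11] E. H. Lieb and F. Y. Wu, Phys. Rev. Lett. **20**, 1445 (1968); F. Woynarovich and K. Penc, Z. Phys. B **85**, 269 (1991); F. H. L. Essler, H. Frahm, F. Göhmann, A. Klümper, and V. E. Korepin, *The One-Dimensional Hubbard Model* (Cambridge University Press, 2005).

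[12] D. Hundertmark, E. H. Lieb, and L. E. Thomas, Adv. Theor. Math. Phys. **2**, 719 (1998); D. Hundertmark and B. Simon, arXiv:math-ph/0112027.

[13] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, 1987), Chap. 3.

[14] B. Sutherland, Phys. Rev. A **4**, 2019 (1971); D. Sen, arXiv:cond-mat/9512014.

[15] M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, A. Laptev, and J. Tidblom, arXiv:math/0608299.

[16] L. Barbiero *et al.*, arXiv:1001.5226; X. Cui and T.-L. Ho, Phys. Rev. Lett. **110**, 165302 (2013).

[17] C. Gruber, D. Ueltschi, and J. Jędrzejewski, arXiv:cond-mat/9311015; C. Gruber and D. Ueltschi, arXiv:math-ph/0502041.
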